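\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\bfeta}{\boldsymbol\eta}
\newcommand{\bfxi}{\boldsymbol\xi}
\newcommand{\bfH}{\mathbf H}
\newcommand{\bfK}{\mathbf K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{condition}[definition]{Condition}
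\newtheorem{assumption}[definition]{Assumption}

\title{A Quantitative Shape Theorem for the Contact Process in a Dynamical Random Environment in the Whole Survival Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an irreducible contact process on $\IZ^d$ whose rates are governed by a finite range background process that couples exponentially fast. We prove that it has a deterministic asymptotic shape whenever it survives with positive probability. No monotonicity, reversibility or symmetry is required, and no growth estimate is assumed. The infected, once infected and coupled regions are described up to an error $\sqrt t\,(\log t)^3$, almost surely and simultaneously for all initial states of the background. This removes the worst-case monotonicity and the four growth hypotheses from the shape theorem of Reitmeier and Seiler, and adds a rate whose exponent is optimal in dimension one.
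\end{abstract}
{\footnotesize\textit{2020 Mathematics Subject Classification --} Primary 60K35; Secondary 82C22.}

\section{Introduction}

In the contact process of Harris \cite{Har}, infected vertices of a graph infect their neighbours and recover at constant rates. One obtains a model of a changing population by letting these rates depend on a second, autonomous Markov process, the background. Such models were studied by Broman \cite{Bro}, Steif and Warfheimer \cite{SW}, Remenik \cite{Rem}, and Seiler and Sturm \cite{SS}, among others.

A basic question is whether a surviving infection grows with a deterministic shape. For the classical process this follows from the work of Durrett and Griffeath \cite{DG} and the block construction of Bezuidenhout and Grimmett \cite{BG}. Garet and Marchand \cite{GM12} treated static random environments. Deshayes and Siest \cite{DS} treated a class of additive models which includes that of Broman, and Hartarsky and Szab\'o \cite{HS} treated asymmetric oriented percolation. Birkner, Callegaro and \v Cern\'y \cite{BCC} recently obtained a shape theorem for non-monotone systems on $\IZ$, with a comparison to oriented percolation among the hypotheses.

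The closest work to ours is that of Reitmeier and Seiler \cite{RS}. They consider a reversible, reflection invariant background that couples exponentially fast. Their Theorem~3.1 gives an asymptotic shape under \emph{worst-case monotonicity} and four exponential growth estimates. They remove worst-case monotonicity when vertices and edges are updated independently. They verify the growth estimates when the process dominates a supercritical monotone process with independent updates. In \cite[Section~3.3]{RS} they suggest that fast coupling of the background should make worst-case monotonicity unnecessary. They also point out that the lack of positive correlations obstructs the block construction.

The aim of this article is to overcome both difficulties. Theorem~\ref{thm:main} shows that survival implies a shape theorem for every irreducible process in an exponentially coupling background. It also replaces the error $o(t)$ of the shape theorems above by $\sqrt t\,(\log t)^3$.

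The main step is a finite space-time condition, Proposition~\ref{prop:fst}, which we prove without any correlation inequality. If the infected cluster stayed thin, it would move like a random walk, and its fluctuations would need about $k^2$ times as long to grow by a factor $k$. By a gambler's ruin estimate, however, its width would need only about $k$ times as long to grow by a factor $k$. So the cluster cannot stay thin on all scales. A similar competition between branching and diffusive scaling underlies the Brownian net \cite{SuS}.

Several other ingredients are adapted from earlier work. Seeds and steering come from \cite{BG}, moving frames from Bezuidenhout and Gray \cite{BGr}, and the restart argument from \cite{Dur,GM14}. Our sure paths extend the set-valued background used in the proof of \cite[Theorem~3.2]{RS}. The error bound combines a martingale argument in the spirit of Kesten \cite{Kes} with a convex hull argument in the spirit of Alexander \cite{Ale} and Tessera \cite{Tes}. Shifted copies of a process are also compared, in a different way, in \cite{BCC}.

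\section{The Model}

Let $V=\IZ^d$, $d\ge1$, let $E$ be the set of nearest neighbour edges, and let $S$ be a finite set. We write $|\cdot|$ for the Euclidean norm, $B(x,a)$ for closed Euclidean balls, $\#F$ for cardinality, and $\Lambda_n=[-n,n]^d\cap V$.

The \emph{background} $\bfxi$ takes values in $S^{V\cup E}$. As in \cite[Section~4]{RS}, it is given by a random mapping representation. There are finitely many maps of $S^{V\cup E}$ to itself, each of which reads and changes finitely many coordinates. Every translate of each map is applied at the times of a Poisson process, at a rate that does not depend on the translation. This defines the processes $\bfxi^\xi$ for all initial states $\xi$ on one probability space.

Let $\lambda_{(x,y)}(\xi)\ge0$, for neighbours $x,y$, and $r_x(\xi)\ge0$ be translation covariant and depend only on the states within a bounded distance of $x$. We call them the \emph{rates at $x$}. When the background is in state $\xi$, an infected vertex $x$ infects $y$ at rate $\lambda_{(x,y)}(\xi)$ and recovers at rate $r_x(\xi)$. The infected set at time $t$, started from $(\eta,\xi)$, is $\bfeta^{\eta,\xi}_t$. The pair $(\bfeta,\bfxi)$ is the \emph{contact process in a dynamical random environment} (CPDRE).

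\begin{assumption}[exponential coupling]\label{ass:couple}
There are $C,\kappa>0$ such that for all $a\in V\cup E$ and $t\ge0$,
\[
\IP\big(\bfxi^{\xi}_s(a)\ne\bfxi^{\xi'}_s(a)\text{ for some }s\ge t\text{ and some }\xi,\xi'\big)\le Ce^{-\kappa t}.
\]
\end{assumption}

This is \cite[Assumption~2.3(ii)]{RS}. It implies that $\bfxi$ has a unique invariant law $\pi$.

\begin{assumption}[irreducibility]\label{ass:irr}
For every neighbour $y$ of $0$ we have $\int\lambda_{(0,y)}\,d\pi>0$.
\end{assumption}

\section{Main Results}
\subsection{The Shape Theorem}

We say that the CPDRE \emph{survives} if, for some finite $\eta$ and some $\xi$, the process $\bfeta^{\eta,\xi}$ stays non-empty forever with positive probability. Let $\tau^\xi$ be the extinction time of $\bfeta^{0,\xi}$. The once infected, coupled and permanently coupled regions are
\[
\bfH^\xi_t=\bigcup_{s\le t}\bfeta^{0,\xi}_s+[-\tfrac12,\tfrac12]^d,\qquad
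\bfK^\xi_t=V\setminus(\bfeta^{V,\xi}_t\setminus\bfeta^{0,\xi}_t),\qquad
\underline\bfK^\xi_t=\bigcap_{s\ge t}\bfK^\xi_s+[-\tfrac12,\tfrac12]^d .
\]
Let $d_H$ be the Hausdorff distance and put $\rho(t)=\sqrt t\,(\log t)^3$.

\begin{theorem}[Asymptotic Shape Theorem]\label{thm:main}
Suppose that the CPDRE satisfies Assumptions~\ref{ass:couple} and~\ref{ass:irr} and survives. Then $\inf_\xi\IP(\tau^\xi=\infty)>0$, and there is a deterministic compact convex set $\Gamma\subset\IR^d$ with non-empty interior such that the following holds with $U=\conv(\Gamma\cup\{0\})$. Almost surely there is $t_*<\infty$ such that, for all $t\ge t_*$ and all $\xi$ with $\tau^\xi=\infty$:
\begin{enumerate}
\item[(a)] $d_H(\bfeta^{0,\xi}_t,t\Gamma)\le\rho(t)$;
\item[(b)] every $y\in V$ with $B(y,\rho(t))\subset t\Gamma$ belongs to $\bfK^\xi_t$;
\item[(c)] $\bfH^\xi_t\subset tU+B(0,\rho(t))$, and every $y\in V$ with $B(y,\rho(t))\subset tU$ belongs to $\bfH^\xi_t$.
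\end{enumerate}
\end{theorem}

Two sets appear because an asymmetric infection may drift away from the origin. For the reflection invariant models of \cite{RS} they coincide.

\begin{corollary}\label{cor:sym}
Suppose in addition that the dynamics is invariant under $x\mapsto-x$. Then $U=\Gamma$ is the unit ball of a norm, and there is $C$ such that almost surely, for all large $t$ and all $\xi$ with $\tau^\xi=\infty$,
\[
(t-C\rho(t))U\subset\underline\bfK^\xi_t\cap\bfH^\xi_t\subset\bfH^\xi_t\subset(t+C\rho(t))U .
\]
\end{corollary}

\begin{remark}
Irreducibility is necessary for this conclusion. If $\int\lambda_{(0,y)}\,d\pi=0$, then by Lemma~\ref{lem:sure}(i) the infection is transmitted in direction $y$ only finitely often, so it stays in a half-space. This also contradicts the hypothesis of at least linear growth in \cite[Theorems~3.1 and~3.2]{RS}. Hence Corollary~\ref{cor:sym} contains both of those theorems.
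\end{remark}

\subsection{Application to examples}

\paragraph{Dependent backgrounds.} For the Ising background and the three-state background of \cite[Section~3.2]{RS}, the shape theorem was known when a smaller process with independent updates survives. Corollary~\ref{cor:sym} gives it whenever the process itself survives.

\paragraph{Non-monotone switching.} Let vertices switch independently between two states. In state $i$ a vertex infects at rate $\lambda_i$ and recovers at rate $r_i$, where $\lambda_1>\lambda_0$ and $r_1>r_0$. The comparison in \cite{RS} replaces $\lambda_1$ by $\lambda_0$, and so gives nothing when $\lambda_0=0$. Corollary~\ref{cor:sym} covers the entire survival regime.

\paragraph{Irreversible and asymmetric models.} Theorem~\ref{thm:main} also applies when vertices run independently through a cycle of states, and when infection rates depend on the direction.

\subsection{Discussion and future research directions}

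The right edge of the classical supercritical contact process on $\IZ$ satisfies a non-degenerate central limit theorem \cite{GP}. So in $d=1$ the function $\rho(t)$ in Theorem~\ref{thm:main} cannot be replaced by $O(\sqrt t)$. We have not optimised the power of the logarithm, and we expect a smaller exponent for $d\ge2$. Our proof does not cover slowly mixing backgrounds, such as the exclusion process.

\medskip
\textbf{Outline of the article.} Section~\ref{sec:con} introduces the graphical construction and sure paths, and Section~\ref{sec:basic} gives their basic properties. In Section~\ref{sec:cond} we deduce Theorem~\ref{thm:main} from two growth estimates. In Section~\ref{sec:ver} we prove that survival implies these estimates. The hypotheses of Theorem~\ref{thm:main} are in force throughout, and $c,C$ are positive constants that may change from line to line.

\section{Construction of the Process}\label{sec:con}

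All Poisson processes are indexed by $\IR$. An application of a background map translated by $x$ is a \emph{background mark} at $x$. Let $\bfxi^{\zeta,s}$ be the background started from $\zeta$ at time $s$. Each vertex $x$ also carries arrows to each neighbour at rate $\lambda_{\max}$, and recovery marks at rate $r_{\max}$, where these are the maximal rates. Arrows and recovery marks have independent uniform labels in $[0,\lambda_{\max}]$ and $[0,r_{\max}]$. Such a mark is \emph{active} if its label is smaller than the corresponding current rate.

A \emph{chain} is a path in $V$ that jumps only along arrows. It is an \emph{infection path} for a given background if it uses only active arrows and meets no active recovery mark. The infection spreads along infection paths.

The expected number of chains from $(x,s)$ with $j$ jumps in time $t$ is $(2d\lambda_{\max}t)^j/j!$. Hence there is $M\ge1$ with
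\begin{equation}\label{eq:speed}
\IP(\text{some chain from $(x,s)$ makes more than $Mt$ jumps by time }s+t)\le e^{-t}.
\end{equation}
The same holds backwards in time. Let $\cR^{x,s}_t$ be the set reached at time $t$ by chains from $(x,s)$. It increases with $t$, is independent of the background marks, and satisfies $\IE(\#\cR^{x,s}_{s+t})^2\le C(1+t)^{2d}$.

Let $\mathcal D(x,s,u)$ be the event that the rates at $x$ at all times $t\ge s+u$ are the same for all $\bfxi^{\zeta,s}$. By Assumption~\ref{ass:couple},
\begin{equation}\label{eq:forget}
\IP(\mathcal D(x,s,u)^c)\le Ce^{-\kappa u}.
\end{equation}
The same assumption shows that $\bfxi^{\zeta,s}$ has a limit as $s\to-\infty$ which does not depend on $\zeta$. This is the \emph{stationary background}. Its infection paths are called \emph{open}, and we write $(x,s)\to(y,t)$ if an open path joins the two points.

\begin{definition}
A chain starting at time $s$ is \emph{sure} if it is an infection path for $\bfxi^{\zeta,s}$ for every $\zeta$. We write $(x,s)\Rightarrow(y,t)$ if a sure path joins the two points.

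Given $s$, an \emph{$\ell$-version} of the background at $(x,t)$ is obtained as follows. Start from any state at time $\max(s,t-\ell)$. Apply the background marks in $B(x,\ell)$ up to time $t$ in their order, interspersed with finitely many arbitrary background maps at vertices outside $B(x,\ell)$. A chain starting at time $s$ is \emph{$\ell$-sure} if each arrow it uses is active, and each recovery mark it meets is inactive, in all $\ell$-versions at that mark.
\end{definition}

The event $(x,s)\Rightarrow(y,t)$ depends only on the marks in $(s,t]$. Sure paths are open. Initial segments and concatenations of sure paths are sure. These facts take the place of worst-case monotonicity.

\begin{lemma}\label{lem:local}
Almost surely, $\ell$-sure paths are sure. For finite $F\subset V$, the probability that some sure path in $F\times[s,s+t]$ starting at time $s$ is not $\ell$-sure is at most $Ct\,\#F\,e^{-c\ell}$.
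\end{lemma}

\begin{proof}
Trace backwards from $(x,t')$ the coordinates on which the rates at $x$ depend. The path count behind \eqref{eq:speed} shows that only finitely many marks are involved in any bounded time. This gives the first claim. It also shows, for a small $a\in(0,1)$, that with probability at least $1-Ce^{-c\ell}$ these coordinates stay in $B(x,\ell/2)$ during $[t'-a\ell,t']$. In that case, for large $\ell$, maps applied outside $B(x,\ell)$ in this period do not affect the rates at $(x,t')$.

If $t'-s\le a\ell$, the $\ell$-versions then produce exactly the same rates as the processes $\bfxi^{\zeta,s}$. If $t'-s>a\ell$, this is true on $\mathcal D(x,t'-a\ell,a\ell)$, where all these rates coincide. Now sum over the arrows and recovery marks in $F\times[s,s+t]$, which are independent of the background marks.
\end{proof}

\section{Basic Properties for the CPDRE}\label{sec:basic}

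The \emph{sure cluster} of $\Lambda_n$ is $A^n_t=\{y:(x,0)\Rightarrow(y,t)\text{ for some }x\in\Lambda_n\}$. Note that $A^0_t\subset\bfeta^{0,\xi}_t$ for every $\xi$.

\begin{lemma}\label{lem:sure}
(i) Under Assumption~\ref{ass:couple} alone, almost surely, for every $x$ and all large $t$, the rates on $\cR^{x,0}_t$ at time $t$ are the same for all $\bfxi^{\zeta,0}$.

(ii) $\theta:=\IP(A^0_t\neq\emptyset\ \forall t)>0$.
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:forget} and the Borel--Cantelli lemma, since $\sum_je^{-\kappa j}\IE\#\cR^{x,0}_{j+1}<\infty$. By (i) and survival, there is a deterministic point $(x,s)$ from which, with positive probability, there start arbitrarily long chains that are infection paths for all $\bfxi^{\zeta,0}$. This event is independent of the recovery marks before time $s$. If in addition $x$ has no recovery mark in $[0,s]$, the sure cluster of $(x,0)$ survives.
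\end{proof}

Let $\cE_n(x,s)$ be the event that every point of $(x+\Lambda_n)\times\{s\}$ is joined to every point of $(x+\Lambda_n)\times\{s+1\}$ by an $\ell_0$-sure path in $x+\Lambda_n$. It depends only on marks in $(s,s+1]$ within a bounded distance of $x$.

\begin{lemma}\label{lem:energy}
There is $\ell_0$ such that $\IP(\cE_n(0,0))>0$ for all $n$.
\end{lemma}

\begin{proof}
Fix a directed edge. By Assumption~\ref{ass:irr}, with a positive probability independent of $t$ it carries an arrow in $[t-1,t]$ that is active for the stationary background. Take $t$ large and then $\ell_0\ge t$ large. By \eqref{eq:forget} and the proof of Lemma~\ref{lem:local}, with positive probability the edge carries an arrow in $[0,t]$ that is active in all $\ell_0$-versions, for the starting time $0$. This event depends only on the order and labels of the marks at finitely many vertices. It therefore keeps positive probability when $[0,t]$ is replaced by any shorter interval.

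Choose a walk in $\Lambda_n$ that visits all vertices and then visits them all again. Divide $[0,1]$ into one interval per step, and require such an arrow along each step in its interval. Require also that $\Lambda_n\times[0,1]$ has no recovery mark. These events are independent and imply $\cE_n(0,0)$.
\end{proof}

For given $n$, call $y$ a \emph{seed} at time $t$ if $y+\Lambda_n\subset A^n_t$. To \emph{restart} from a seed is to consider the sure cluster of $(y+\Lambda_n)\times\{t\}$. This cluster is contained in $A^n$, and it is a translated copy of $A^n$ independent of the past.

\begin{lemma}\label{lem:seed}
For every $\varepsilon>0$ and every sufficiently large $n$ there is an integer $t_0$ such that the following holds. The process $A^n$ survives with probability at least $1-\varepsilon$, and for every finite stopping time $\sigma\ge t_0$ there is a seed at time $\sigma+1$ with probability at least $1-\varepsilon$.
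\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sure}(ii) and ergodicity under spatial shifts, $A^n$ survives with probability at least $1-\varepsilon/3$ for large $n$. We claim that $\#A^n_t\to\infty$ almost surely on survival.

Suppose first that $\int r_0\,d\pi>0$. As in Lemma~\ref{lem:energy}, with positive probability a given vertex has, in a unit interval, a recovery mark that is active for every background state at the start of that interval. If $\#A^n_t\le j$, we can kill these vertices one by one in $j$ unit intervals, while no arrow leaves them. So the conditional probability of extinction is at least some $c_j>0$, and L\'evy's zero-one law gives the claim.

If $\int r_0\,d\pi=0$, then $A^n$ is eventually increasing by Lemma~\ref{lem:sure}(i). On survival, for each $j$, the event $\cE_j(x,s)$ occurs with $x\in A^n_s$ for arbitrarily large $s$. The claim follows again.

By Lemma~\ref{lem:energy} there is $j$ such that, in any set of $j$ vertices, $\cE_n(x,s)$ occurs for some $x$ with probability at least $1-\varepsilon/3$. Choose $t_0$ with $\IP(\#A^n_t\ge j\ \forall t\ge t_0)\ge1-2\varepsilon/3$, and apply the strong Markov property.
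\end{proof}

\section{Conditions for Asymptotic Shape}\label{sec:cond}

In this section we prove Theorem~\ref{thm:main} under the following condition, which is verified in Section~\ref{sec:ver}.

\begin{condition}\label{cond}
There are $v_0\in\IR^d$ and $\delta,c,C>0$ such that, for $X=A^0$ and for every $X=\bfeta^{0,\xi}$, for all integers $t\ge1$ and all $F\subset V\cap tB(v_0,2\delta)$,
\begin{align}
\IP(X_t\neq\emptyset,\ X\text{ dies out})&\le Ce^{-ct},\label{eq:die}\\
\IP(X_t\ne\emptyset,\ X_t\cap F=\emptyset)&\le Ce^{-ct}+Ce^{-c\#F}.\label{eq:hit}
\end{align}
\end{condition}

Write $O^{x,s}_t=\{y-x:(x,s)\to(y,s+t)\}$ and $O_t=O^{0,0}_t$. The stationary background at time $0$ is independent of later marks, so both estimates also hold for $X=O$. Call $(x,s)$ \emph{immortal} if $O^{x,s}$ survives. An immortal point has immortal descendants at all later times.

\subsection{Joining Infection Paths}

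We need to control long paths that end at a given point. Without reversibility the usual duality is not available. We first show that every chain often passes through points after which the earlier background is irrelevant.

Given an integer $\ell$, call $(z,s)\in V\times\IZ$ \emph{clean} if, for every $t\ge s+\ell$, the rates on $\cR^{z,s}_t$ at time $t$ are the same for all $\bfxi^{\zeta,s}$.

\begin{lemma}\label{lem:clean}
There is $\ell$ such that, for all integers $w\ge1$, the probability that some chain from $(z,s)$ visits no clean point at the times $s,\dots,s+w$ is at most $e^{-\kappa w/2}$.
\end{lemma}

\begin{proof}
Let $F_j(z,s)$ be the event that at some time in $[s+j-1,s+j]$ the rates on $\cR^{z,s}_{s+j}$ depend on the background state at time $s$. It is determined by the marks in $(s,s+j]$, and by \eqref{eq:forget},
\[
a_j:=\IE\big[\#\cR^{z,s}_{s+j};\,F_j(z,s)\big]\le Cj^{2d}e^{-\kappa j}.
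\]
Choose $\ell$ with $\sum_{j>\ell}a_je^{\kappa j/2}\le1/2$. If $(z,s)$ is not clean, then $F_j(z,s)$ occurs for some $j>\ell$.

A chain as in the statement therefore yields points $(z_i,s_i)$, $0\le i\le q$, with $(z_0,s_0)=(z,s)$ and $s_q>s+w$. They satisfy $j_i:=s_{i+1}-s_i>\ell$ and $z_{i+1}\in\cR^{z_i,s_i}_{s_{i+1}}$, and $F_{j_i}(z_i,s_i)$ occurs. By independence of disjoint time intervals, the expected number of such sequences with given $(j_i)$ is $\prod_ia_{j_i}$. The total is at most $e^{-\kappa w/2}\sum_{q\ge1}2^{-q}$.
\end{proof}

\begin{proposition}\label{prop:join}
There is $C_1$ such that, for all integers $u\ge1$, $t\ge C_1u$ and all $y\in V\cap tB(v_0,\delta)$, each of the following events has probability at most $Ce^{-c\sqrt u}$:
\begin{enumerate}
\item[(i)] $O_t\ne\emptyset$, and $y\notin O_s$ for all $s\in[t-u,t]$;
\item[(ii)] $O_t\neq\emptyset$, $y\notin O_t$, and an open path of duration $u$ ends at $(y,t)$.
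\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $w=\lfloor\sqrt u\rfloor$ is large. Apply \eqref{eq:hit} to $A^0$ at time $w-1$, with $F$ a translate of a large fixed $\Lambda_n$, and then use $\cE_n$. This gives $\IP((x,s-w)\Rightarrow(z,s))\ge c$ whenever $z-x\in wB(v_0,\delta)$. Hence, with probability at least $c/2$, a fraction at least $c/2$ of these $x$ are so joined to $(z,s)$. Call $(z,s)$ \emph{rich} in that case. This event depends only on the marks in $(s-w,s]$.

For (ii), let $\cC_s$ be the set of $x$ with $(x,s)\Rightarrow(y,t)$. For (i), let it be the set of $x$ with $(x,s)\Rightarrow(y,s')$ for some $s'\in[s,t]$. In both cases $\cC_s$ is independent of $O_s$, and on the event in question the two sets are disjoint for all $s\in[t-u,t]$. For any fixed $C$, a large $C_1$ ensures that $B(y,Cu)\subset sB(v_0,2\delta)$ for these $s$. By \eqref{eq:hit} and a union bound over $s$, it suffices to show that on the event in question, up to probability $Ce^{-cw}$,
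\begin{equation}\label{eq:big}
\#(\cC_s\cap B(y,Cu))\ge cw\quad\text{for some integer }s\in[t-u,t].
\end{equation}
For (i) this holds because the points $(y,t-iw)$, $0\le i<w$, are rich independently.

For (ii), let $G_s$ be the set of $z\in B(y,Mu)$ such that some chain from $(z,s+\ell)$ to $(y,t)$ is an infection path for all $\bfxi^{\zeta,s}$. By \eqref{eq:speed} and Lemma~\ref{lem:clean}, up to probability $Ce^{-cw}$, the open path in (ii) stays in $B(y,Mu)$ and visits a clean point among any $w+1$ consecutive integer times. If $(z,s)$ is such a point and $s\le t-\ell$, then $G_s\ne\emptyset$.

Let $\mathcal H_s$ be generated by the background marks after time $s$ and the other marks after time $s+\ell$. Then $G_s$ is $\mathcal H_s$-measurable. Scan the integers $s$ downwards from $t-\ell$ to $t-u+w$. When $G_s\neq\emptyset$, pick $z\in G_s$ and make a trial. The trial succeeds if $z$ has no recovery mark in $(s,s+\ell]$ and $(z,s)$ is rich. Then resume the scan at $s-w-\ell$.

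Given $\mathcal H_s$, the trial succeeds with probability at least $ce^{-r_{\max}\ell}$, and its outcome is $\mathcal H_{s-w-\ell}$-measurable. A success gives \eqref{eq:big} at time $s-w$. The clean points ensure that at least $cw$ trials are made. The probability that this many trials are made and all fail is at most $Ce^{-cw}$.
\end{proof}

From now on $N$ is a large integer and
\[
u=\lceil(\log N)^{11/5}\rceil .
\]
An event is \emph{overwhelming} if its complement has probability $O(N^{-q})$ for every $q$, uniformly in the other parameters. A failure probability $Ce^{-c\sqrt u}$ is of this kind, and polynomially many overwhelming events may be intersected. Let $\cG$ be the event that the following hold for all $(x,s)\in V\times\IZ$ with $|x|,|s|\le N^2$.
\begin{enumerate}
\item[(G1)] Every chain of duration $t\geq0$ that starts or ends at $(x,s)$ stays within distance $M(t+u)$ of $x$.
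\item[(G2)] $\mathcal D(x,s,u)$ occurs.
\item[(G3)] If $O^{x,s}_u\ne\emptyset$, then $(x,s)$ is immortal. Some point of $(x+\Lambda_u)\times\{s\}$ is immortal.
\item[(G4)] Let $(x,s)$ be immortal, let $t\in[C_1u,N^2]$ be an integer, and let $y-x\in V\cap tB(v_0,\delta)$. Then $(x,s)\to(y,s')$ for some $s'\in[s+t-u,s+t]$. If an open path of duration $u$ ends at $(y,s+t)$, then $(x,s)\to(y,s+t)$.
\end{enumerate}

The event $\cG$ is overwhelming. This follows from \eqref{eq:speed}, \eqref{eq:forget}, \eqref{eq:die} and Proposition~\ref{prop:join}, except for the second part of (G3). For that part, let $w=\lfloor\sqrt u\rfloor$ and take $cw$ vertices of $x+\Lambda_u$ at mutual distances greater than $4w$. By Lemma~\ref{lem:local}, each has probability at least $\theta/2$ to start a $w$-sure path of duration $\lfloor w/M\rfloor$ that stays within distance $w$. These events are independent, and \eqref{eq:die} completes the argument.

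We will use the following consequence of $\cG$, for integer points with coordinates $O(N)$:
\begin{equation}\label{eq:repair}
\begin{gathered}
\text{if $(x,s)$ is immortal and $(x,s)\to(y,t)$,}\\
\text{then $(x,s)\to(y',t)$ for an immortal $(y',t)$ with $|y-y'|\le4Mu$.}
\end{gathered}
\end{equation}
Indeed, the point of the path at time $\max(s,t-u)$ is immortal, and we may take an immortal descendant of it.

\subsection{Concentration of the Support Function}

Fix a unit vector $e$ and an integer $1\le t\le N$. Let $Z$ be the maximum of $\la y,e\ra$ over all $y$ such that an open path joins $\Lambda_u\times\{0\}$ to $(y,t)$. We truncate $Z$ to $[-N^2,N^2]$, which has no effect on $\cG$. Let $p=C_2u$ for a large integer $C_2$, and let $z$ be a vertex nearest to $pv_0$.

\begin{lemma}\label{lem:insert}
Let $-1\le i<t$ be an integer and let $\omega,\tilde\omega\in\cG$ be two configurations of marks. Suppose that $\tilde\omega$ after time $i+1+p$ is the translate by $(z,p)$ of $\omega$ after time $i+1$. If $i\ge0$, suppose also that $\omega$ and $\tilde\omega$ agree up to time $i$. Then $Z(\tilde\omega)\ge Z(\omega)-Cu$.
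\end{lemma}

\begin{proof}
Let $g$ be an optimal path in $\omega$. If $i\ge u$, put $(x,s)=(g(i-u),i-u)$. Otherwise let $(x,s)$ be a point of $\Lambda_u\times\{0\}$ that is immortal in $\tilde\omega$. In both cases, by (G3), the point $(x,s)$ is immortal and is reached from $\Lambda_u\times\{0\}$ in $\tilde\omega$. If $t\le i+1+2u$, any descendant of it at time $t$ is within $Cu$ of $g(t)$, and we are done.

Otherwise, by (G2) for $\omega$, the translate of $g|_{[i+1+u,t]}$ is open in $\tilde\omega$. Consider its point at time $i+1+2u+p$, which ends an open path of duration $u$. Its space-time displacement from $(x,s)$ is $(pv_0,p)+O(u)$, with a constant independent of $C_2$. So for large $C_2$, (G4) joins $(x,s)$ to this point. Thus in $\tilde\omega$ an open path leads from $\Lambda_u\times\{0\}$ to $(g(t)+z,t+p)$. By (G1), its position at time $t$ is within $Cu$ of $g(t)$.
\end{proof}

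Put $Y^{x,s}_t(e)=\max\{\la y,e\ra:y\in O^{x,s}_t\}$ and $m_t(e)=\IE[Y^{0,0}_t(e)\mid(0,0)\text{ is immortal}]$.

\begin{proposition}\label{prop:conc}
The following event is overwhelming. For all immortal integer points $(x,s)$ with $|x|,|s|\le N^2$, all integers $1\le t\le N$ and all unit vectors $e$,
\[
|Y^{x,s}_t(e)-m_t(e)|\le Cu^{5/4}\sqrt t .
\]
\end{proposition}

\begin{proof}
Let $\cF_{-1}$ be trivial. For $i\ge0$ let $\cF_i$ be generated by the marks up to time $i$. Put $Z_i=\IE[Z\mid\cF_i]$. Couple two Poisson configurations $\omega,\tilde\omega$ as in Lemma~\ref{lem:insert}, with the remaining parts independent. Then
\[
\IE[Z(\tilde\omega)\mid\cF_{i+1}(\omega)]=Z_i(\omega),\qquad
\IE[Z(\omega)\mid\cF_{i+1}(\tilde\omega)]=Z_i(\tilde\omega).
\]
Conditioning the inequality of Lemma~\ref{lem:insert} on the first $\sigma$-field bounds $Z_{i+1}-Z_i$ from above. Conditioning on the second bounds it from below. Together,
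\[
\IE\big(|Z_{i+1}-Z_i|-Cu\big)^+\le8N^2\,\IP(\cG^c).
\]
Clip the $t+1$ increments at $\pm Cu$ and recentre them conditionally. This changes their sum by at most $CN^3\IP(\cG^c)$ in $L^1$. By the inequalities of Azuma and Markov,
\[
\IP\big(|Z-\IE Z|>2u^{5/4}\sqrt t\big)\le2e^{-c\sqrt u}+CN^3\IP(\cG^c).
\]

Let $Z'$ be the variable $Z$ computed with $(z,p)$ as the origin. On $\cG$, if $(0,0)$ is immortal, then
\[
Z'-Cu\le Y^{0,0}_t(e)\le Z.
\]
For $t<u$ the lower bound follows from (G1). For $t\ge u$, (G4) joins $(0,0)$ to the optimal path for $Z'$ at time $p+u$, and (G1) applies as before.

Hence it is overwhelming that $|Y^{0,0}_t(e)-\IE Z|\le Cu^{5/4}\sqrt t$ if $(0,0)$ is immortal. Taking conditional expectations and using \eqref{eq:speed}, we get the same bound for $|m_t(e)-\IE Z|$. Finally take a union bound over $x,s,t$ and over an $N^{-1}$-net of directions. This suffices because $m_t$ and, on $\cG$, $Y^{x,s}_t$ are $CN$-Lipschitz.
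\end{proof}

\subsection{The Limit Shape}

\begin{proposition}\label{prop:shape}
There is a compact convex set $\Gamma\supset B(v_0,\delta)$ such that the following event is overwhelming. For all immortal integer points $(x,s)$ with $|x|,|s|\le N$ and all integers $0\le t\le N$,
\[
d_H(O^{x,s}_t,t\Gamma)\le Cu^{5/4}\sqrt N .
\]
\end{proposition}

\begin{proof}
We work on the intersection of $\cG$ with the event of Proposition~\ref{prop:conc}.

\emph{The convex hull.} Put $\psi(t)=\sqrt t\,(\log(t+1))^{11/4}$. We claim that for all integers $s,t\ge1$,
\begin{equation}\label{eq:add}
|m_{t+s}(e)-m_t(e)-m_s(e)|\le C\psi(t+s).
\end{equation}
We may assume that $N=t+s$ is large, and we consider an outcome in which $(0,0)$ is immortal. By \eqref{eq:repair}, an immortal point of $O_t$ lies within $4Mu$ of the maximiser for $Y^{0,0}_t(e)$. Its descendants show that $m_{t+s}\ge m_t+m_s-C\psi(N)$. Conversely, let $(y,t)$ lie on an optimal path for $Y^{0,0}_N(e)$. If it is immortal, Proposition~\ref{prop:conc} bounds both parts of the path. If it is not, then $s<u$, so both $m_s(e)$ and the displacement after time $t$ are $O(u)$. This proves \eqref{eq:add}.

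By \eqref{eq:add}, the limit $f_t=\lim_j2^{-j}m_{2^jt}$ exists, is additive in $t$, and satisfies $|f_t(e)-m_t(e)|\le C\psi(t)$. Thus $f_t=tf_1$. As a limit of support functions, $f_1$ is the support function of a compact convex set $\Gamma$. Proposition~\ref{prop:conc} now gives, for all $x,s,t$ covered by it,
\begin{equation}\label{eq:hull}
d_H(\conv O^{x,s}_t,t\Gamma)\le Cu^{5/4}\sqrt t .
\end{equation}
If $(0,0)$ is immortal, then by (G4) and (G1) the set $O_N$ comes within $Cu$ of every point of $NB(v_0,\delta)$. Hence $B(v_0,\delta)\subset\Gamma$.

\emph{Filling the hull.} Let $(x,s)$ be immortal, $q\in\Gamma$ and $t\ge d+1$. Put $t'=\lfloor t/(d+1)\rfloor$, and write $\approx$ for equality up to $Cu^{5/4}\sqrt t$. By \eqref{eq:hull} and Carath\'eodory's theorem,
\[
t'q\approx\sum_{i=0}^d\alpha_iy_i,\qquad y_i\in O^{x,s}_{t'},\qquad y_i\approx t'q_i,\qquad q_i\in\Gamma,
\]
with convex weights $\alpha_i$. Order them so that $\alpha_0\ge1/(d+1)\ge t'/t$. Since $t/t'$ is bounded and $\Gamma$ is convex,
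\[
tq\approx\sum_i\alpha_itq_i=t'q_0+(t-t')q'\quad\text{for some }q'\in\Gamma.
\]
Apply \eqref{eq:repair} to $(x+y_0,s+t')$. We obtain an immortal descendant $(x',s+t')$ of $(x,s)$ with $x+tq\approx x'+(t-t')q'$.

Repeat this step from $(x',s+t')$ until the remaining time is at most $d$, and then take any descendant at time $s+t$. The remaining times decrease geometrically, so the errors sum to at most $Cu^{5/4}\sqrt N$. Thus every point of $t\Gamma$ is this close to $O^{x,s}_t$. The other inclusion follows from \eqref{eq:hull}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main} under Condition~\ref{cond}]
We have $\inf_\xi\IP(\tau^\xi=\infty)\ge\theta$. By the Borel--Cantelli lemma, almost surely $\cG$ and the event of Proposition~\ref{prop:shape} hold for all large $N$. Neither event involves $\xi$. Fix such an $N$, a real $t\in[N-1,N)$, and any $\xi$ with $\tau^\xi=\infty$. Put $t'=N-1$ and $a=u^{5/4}\sqrt N$, so that $a=o(\rho(t))$.

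By (G2), after time $u$ the infection paths for $\bfxi^\xi$ in $B(0,N^2)$ are exactly the open paths. So for integers $s\in[2u,N]$, by (G1) and (G3), the set $\bfeta^{0,\xi}_s$ consists of the descendants of the immortal points $(x,u)$ with $x\in\bfeta^{0,\xi}_u$. There is at least one such point, and all satisfy $|x|\le2Mu$. Proposition~\ref{prop:shape}, together with (G1) for the remaining times, gives
\[
d_H(\bfeta^{0,\xi}_s,s\Gamma)\le Ca\quad\text{for all real }s\in[0,N].
\]
This proves (a) and the first part of (c).

Let $b=\lceil C_3a\rceil$ with $C_3$ large. Suppose that $y\in V$ and an integer $s\in[u,t'-b]$ satisfy
\begin{equation}\label{eq:target}
\dist(y-bv_0,s\Gamma)\le a .
\end{equation}
By Proposition~\ref{prop:shape} and \eqref{eq:repair}, there is an immortal $(x',s)$ with $x'\in\bfeta^{0,\xi}_s$ and $|y-bv_0-x'|\le Ca\le\delta b$. By (G4), $y$ is infected by time $s+b$. Moreover, $y\in\bfeta^{0,\xi}_{s+b}$ if an open path of duration $u$ ends at $(y,s+b)$.

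We use the following cancellation rule, which is immediate from support functions. If $K$ is compact and convex, $0\le s\le t$ and $x+(t-s)K\subset tK$, then $x\in sK$.

Suppose that $B(y,\rho(t))\subset tU$. Since $b=o(\rho(t))$, the rule gives $y-bv_0\in(t'-b)U$. Hence $y-bv_0\in s'\Gamma$ for some $s'\in[0,t'-b]$. Then \eqref{eq:target} holds with $s=\max(u,\lceil s'\rceil)$, which completes (c).

Finally suppose that $B(y,\rho(t))\subset t\Gamma$ and $y\in\bfeta^{V,\xi}_t$. By (G1) and (G2), the corresponding infection path passes through a point $(y',t')$ with $|y-y'|\le Cu$, and it is open on $[t'-u,t']$. The rule gives $y'-bv_0\in(t'-b)\Gamma$. Hence $y'\in\bfeta^{0,\xi}_{t'}$, and so $y\in\bfeta^{0,\xi}_t$. This proves (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
Symmetry gives $m_t(e)=m_t(-e)$, so $\Gamma=-\Gamma$. Thus $0$ is an interior point of $\Gamma$, and $U=\Gamma$. Now use (b), (c), and the fact that $s-C\rho(s)$ is eventually increasing.
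\end{proof}

\section{Asymptotic Shape of the CPDRE}\label{sec:ver}

It remains to prove Condition~\ref{cond}. We carry out a block construction twice: first for the projection on an arbitrary direction, and then in the whole space.

\subsection{A Finite Space-Time Condition}

Let $\varphi:\IR^d\to\IR^{d'}$ be either the identity ($d'=d$) or $\la\cdot,e\ra$ for a unit vector $e$ ($d'=1$). For $v\in\IR^{d'}$, the \emph{$(H,v)$-tube} is $\{(x,s):|\varphi(x)-sv|\le H\}$. Given $n$, let $\Sigma(t,H,v)$ be the set of $y$ such that every point of $(y+\Lambda_n)\times\{t\}$ is reached from $\Lambda_n\times\{0\}$ by an $H/(1+|v|)$-sure path in the $(H,v)$-tube. Its elements are seeds. It is determined by the marks in the $(2H,v)$-tube at times in $(0,t]$.

\begin{condition}[$\mathrm{FS}(\varphi,\gamma)$]
There are integers $n,T\ge1$, a number $H>0$ and $v,z\in\IR^{d'}$ such that $\Sigma=\Sigma(T,H,v)$ satisfies
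\[
\IP(\Sigma=\emptyset)\le\gamma^4,\qquad
\IE\Big[\max_{y\in\Sigma}\la\varphi(y)-z,f\ra\,\Big|\,\Sigma\ne\emptyset\Big]\ge\gamma H\quad\text{for all unit }f\in\IR^{d'}.
\]
\end{condition}

\begin{proposition}\label{prop:fst}
For every unit vector $e$, condition $\mathrm{FS}(\la\cdot,e\ra,k^{-5})$ holds for all large integers $k$.
\end{proposition}

The proof occupies the rest of this subsection. Fix $e$ and a large $k$, and put
\[
J=\lceil k^{1/10}\rceil,\qquad Q=k^4,\qquad\varepsilon=4^{-J},\qquad\beta=2^{1-J}.
\]
Thus $\varepsilon$ and $\beta$ decay faster than any power of $k$. Fix $n$ and $t_0$ from Lemma~\ref{lem:seed} for this $\varepsilon$. We then take a length scale $L\to\infty$ and put $R=50JL$. In this subsection $c,C$ do not depend on $k,n,L$, and $o(\cdot)$ refers to $L\to\infty$ with $k$ fixed.

The \emph{width} of a finite set is the diameter of its image under $\la\cdot,e\ra$; the empty set has width $0$. Write $A=A^n$. Let $W_t$ be the largest width of $A_s$ for $s\le t$, and let $Y_t=\max_{x\in A_t}\la x,e\ra$, with $\max\emptyset=-\infty$. We begin with three observations.

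First, let $w\ge1$. An infected vertex produces width greater than $w$ within time $Cw$ with probability at least $e^{-Cw}$. To see this, use a sequence of events $\cE_1$ that moves in direction $e$, and forbid recovery marks at the starting vertex, which can only help. Hence
\begin{equation}\label{eq:apriori}
\IP(W_t\le w)\le\varepsilon+(1-e^{-Cw})^{\lfloor t/(Cw)\rfloor}.
\end{equation}

Second, call the configuration \emph{slow} if no chain from $\Lambda_n\times\{0\}$ makes $j=\lceil L/\sqrt{\log L}\rceil$ jumps in an interval $[s,s+1]$ with integer $s\le e^{kL}$. This has probability $1-o(1)$, because the expected number of offending pieces of chains is at most $C\#\Lambda_n\,e^{(d+1)kL}(2d\lambda_{\max})^j/j!$. In a slow configuration, chains move $o(L)$ in bounded time.

Third, for $w\ge L$ let $\sigma_w$ be the first integer time at which the set of seeds has width at least $w/2$. Then, for $t\le e^{kL}$,
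\begin{equation}\label{eq:record}
\IP(\sigma_w\le t,\ W_{\sigma_w}\le w)\ge\IP(W_t>w)-o(1).
\end{equation}
Indeed, suppose that $W_t>w$ in a slow configuration. Before the width first exceeds $w$, there are at least $q+1$ integer times at which it is at least $w/2$, where $q=q(L)\to\infty$. At each such time, $\cE_n$ occurs at both extreme vertices with conditional probability $\IP(\cE_n(0,0))^2$. The probability that the first $q$ attempts all fail is $o(1)$.

Now define $T=T(L)$ as the smallest integer $t\ge1$ at which one of the following statements fails:
\begin{enumerate}
\item[(T1)] $\IP(W_t\le L)\ge0.99$;
\item[(T2)] there is $\mu(t)\in\IR$ with $\IP(|Y_t-\mu(t)|\le2L)\ge0.9$.
\end{enumerate}
By \eqref{eq:speed} and \eqref{eq:apriori}, $cL\le T\le e^{CL}$. Fix such numbers $\mu(t)$ for $t<T$, with $\mu(0)=0$, and let $v=\mu(T-1)/(T-1)$. By \eqref{eq:speed}, $|v|\le C$.

\begin{lemma}\label{lem:tube}
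For large $L$, with probability at least $1/2$ the cluster $A$ stays in the $(42L,v)$-tube up to time $T$.
\end{lemma}

\begin{proof}
We first show that
\[
|\mu(s+t)-\mu(s)-\mu(t)|\le9L\quad\text{whenever }s+t<T.
\]
If $s>t_0$, restart from a seed $y$ at time $s$, and let $Y'$ be the corresponding copy of $Y$. With positive probability the seed exists, $W_{T-1}\le L$, and $Y_s,Y'_t,Y_{s+t}$ are within $2L$ of $\mu(s),\mu(t),\mu(s+t)$. Then $|Y_s-\la y,e\ra|\le L$ and $|Y_{s+t}-\la y,e\ra-Y'_t|\le L$, which gives the bound. If $s\le t_0$, then slowness, (T1) and (T2) give $|\mu(s)|\le3L$ and $|\mu(s+t)-\mu(t)|\le6L$.

Let $f(t)=\mu(t)-vt$ and $\Phi=\max_{t<T}|f(t)|$. For $2t\le T-1$ we have $2|f(t)|\le\Phi+9L$. For the other $t$ we have $|f(t)|\le|f(T-1-t)|+9L$, since $f(T-1)=0$. Hence $\Phi\le27L$.

We finish as in Ottaviani's inequality. Let $\sigma$ be the first integer in $[t_0,T-2]$ with $A_\sigma\ne\emptyset$ and $|Y_\sigma-v\sigma|>40L$, and let $\sigma=\infty$ if there is none. Restart from a seed at time $\sigma+1$, and put $t=T-2-\sigma$. With conditional probability at least $0.9$ we have $|Y'_t-vt|\le29L$. If also $W_{T-1}\le L$ and the configuration is slow, then
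\[
|Y_{T-1}-\mu(T-1)|\ge40L-29L-2L-o(L)>2L.
\]
Therefore $0.9(\IP(\sigma<\infty)-\varepsilon)\le0.11+o(1)$, and so $\IP(\sigma<\infty)\le0.2$. If $\sigma=\infty$, $W_{T-1}\le L$ and the configuration is slow, the cluster stays in the tube.
\end{proof}

\begin{lemma}\label{lem:confine}
For large $L$ and every integer $t\in(t_0,T]$, $\IP(\Sigma(t,R,v)=\emptyset)\le\beta$.
\end{lemma}

\begin{proof}
We proceed in rounds. Each starts from a seed at an integer time $s<t-t_0$, the first from $(0,0)$. Let $\sigma$ be the first integer in $[s+t_0,t-t_0-2]$ by which the restarted cluster has left its own translate of the $(42L,v)$-tube. If there is none, let $\sigma=t-1$. Choose a seed of this cluster at time $\sigma+1$. If $\sigma+1<t$, start a new round from it.

By Lemma~\ref{lem:seed}, a round finds no seed with probability at most $\varepsilon$. By Lemma~\ref{lem:tube}, it is the last round with conditional probability at least $1/2$. In a slow configuration each round stays in its own $(43L,v)$-tube. So, up to probability $2^{-J}+J\varepsilon+o(1)$, we obtain a seed at time $t$ through sure paths in the $(43JL,v)$-tube.

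By \eqref{eq:speed} and Lemma~\ref{lem:local}, these paths are $R/(1+|v|)$-sure, up to probability $o(1)+CT^{d+1}e^{-cJL}$. This is $o(1)$ for large $k$, since $T\le e^{CL}$.
\end{proof}

We now define \emph{walkers}. In a step of duration $t\in(t_0,T]$, a walker considers the set $\Sigma(t,R,v)$ with its current space-time position as the origin. It moves to the lexicographically first element. If the set is empty, the step \emph{fails}, and the walker makes a fixed move $y$ with $|\la y,e\ra-vt|\le R$.

Successive steps are independent. Each fails with probability at most $\beta$, and its increment in direction $e$ is within $R$ of $vt$. A walker that starts at a seed remains at seeds until a step fails. Every integer duration $t>t_0$ can be covered by $\lceil t/T\rceil$ steps, and we fix one such subdivision for each $t$.

\begin{lemma}\label{lem:wide}
There are arbitrarily large $L$ with $\IP(W_{QT(L)}>L)>0.01$.
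\end{lemma}

\begin{proof}
Suppose instead that
\begin{equation}\label{eq:thin}
\IP(W_{QT(L)}\le L)\ge0.99\quad\text{for all large }L.
\end{equation}
Then it is (T2) that fails at time $T(L)$. Let $b(L)$ be the smallest integer $t$ with $\IP(W_t>20R)\ge1/2$. By \eqref{eq:thin} and \eqref{eq:apriori}, $QT(L)<b(L)\le e^{kL}$. We will prove that for all large $L$,
\begin{equation}\label{eq:rec}
T(kL)>k^{3/2}\,T(L),\qquad b(kL)\le120k\,b(L).
\end{equation}
For large $k$ this forces $b(k^jL)/T(k^jL)\to0$ as $j\to\infty$, a contradiction.

\emph{The first inequality.} Suppose that $t=T(kL)\le k^{3/2}T(L)$. Run a walker of scale $L$ from the origin up to time $t$. It makes at most $2k^{3/2}$ steps. By Chebyshev's inequality, up to probability
\[
2k^{3/2}\beta+\frac{2k^{3/2}R^2}{(kL)^2}\le Ck^{-3/10},
\]
it ends at a seed whose $e$-coordinate is within $kL$ of a deterministic number. By \eqref{eq:thin} at scale $kL$, we have $\IP(W_t\le kL)\ge0.99$. So (T2) at scale $kL$ holds at time $T(kL)$, which is impossible.

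\emph{The second inequality.} Let $I$ be the increment in direction $e$ of a step of duration $T$ from the origin. If the step does not fail and $W_T\le L$, then $|I-Y_T|\le L$. Since (T2) fails at $T$,
\[
\IP(|I-\IE I|\le L)\le0.9+0.01+\beta,\qquad\text{and so}\qquad\operatorname{Var}I\ge L^2/20.
\]

By \eqref{eq:record}, with probability at least $1/3$ we have $\sigma_{20R}\le b(L)$. At that time, start walkers from the two extreme seeds, with steps of duration $T$. Let $D_j$ be the difference of their $e$-coordinates after $j$ steps, so that $D_0\ge10R$. The two increments have the same conditional law. Hence $D$ is a martingale with increments bounded by $2R$. While $D_j>5R$, the two steps use disjoint sets of marks, so the conditional variance of the increment of $D$ is at least $L^2/10$.

Let $\nu$ be the first $j$ with $D_j\notin(5R,20kR]$. If $D_0\le20kR$, optional stopping gives
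\[
\IE\nu\le\frac{10\,(22kR)^2}{L^2}\le Ck^{11/5},\qquad
\IP(D_\nu>20kR)\ge\frac{5R}{22kR}\ge\frac1{5k}.
\]
The resulting bounds are trivial if $D_0>20kR$. Moreover $\IP(\nu>Q)\le Ck^{-9/5}$, and some step among the first $Q$ of either walker fails with probability at most $2Q\beta$. So with conditional probability at least $1/(10k)$, the width exceeds $20kR$ within a further time $QT<b(L)$. Thus
\[
\IP(W_{2b(L)}>20kR)\ge\frac1{30k}.
\]
Repeat this in $60k$ consecutive intervals of length $2b(L)$, restarting each time from a seed of $A$. The probability of no success is at most $e^{-2}+60k\varepsilon<1/2$. Since $20kR$ is the threshold that defines $b(kL)$, this proves \eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fst}]
Take a large $L$ from Lemma~\ref{lem:wide}. Put $T'=(Q+1)T$, $H=3(Q+1)R$ and $\Sigma=\Sigma(T',H,v)$. As in Lemma~\ref{lem:confine}, with probability $1-o(1)$ all sure paths from $\Lambda_n\times\{0\}$ up to time $T'$ are $H/(1+|v|)$-sure. A walker from the origin, run up to time $T'$, shows that
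\[
\IP(\Sigma=\emptyset)\le(Q+1)\beta+o(1)\le k^{-20}.
\]

By \eqref{eq:record}, the event $\mathcal A=\{\sigma_L\le QT,\ W_{\sigma_L}\le L\}$ has probability at least $1/200$. On $\mathcal A$, start two more walkers at time $\sigma_L$ from the two extreme seeds, and run them up to time $T'$. Let $\Delta$ be the final $e$-coordinate of the upper one minus that of the lower one, and put $\Delta=0$ off $\mathcal A$. Their displacements have the same conditional mean. Hence $\IE\Delta\ge L/400$, and also $|\Delta|\le H$.

Suppose that none of the three walkers fails. The first provides a sure path in the $((Q+1)R,v)$-tube. On $\mathcal A$, up to time $\sigma_L$, the whole cluster is within $L$ of that path in direction $e$. So the final seeds of the other two walkers are reached within the $(H,v)$-tube. Therefore
\[
\IE[\text{width of }\Sigma]\ge\frac L{400}-H\big(3(Q+1)\beta+o(1)\big)\ge\frac L{500}\ge2k^{-5}H,
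\]
since $H\le Ck^{41/10}L$. Take $z$ to be the midpoint of the conditional means of the largest and the smallest $e$-coordinate in $\Sigma$.
\end{proof}

\subsection{Block Construction and Restarting Procedure}

Consider independent supercritical oriented site percolation on $\IZ^{d'}\times\mathbb N_0$, with steps from $(j,i)$ to $(j',i+1)$ for $\|j-j'\|_1\le1$. Let $P^F_i$ be the set reached at level $i$ from $F\times\{0\}$. We use the following classical bounds; see \cite{Dur} and \cite[Section~4.2]{HS}:
\begin{gather*}
\IP(P^0_i\ne\emptyset,\ P^0\text{ dies out})\le Ce^{-ci},\qquad
\IP(P^F\text{ dies out})\le Ce^{-c\#F},\\
\IP\big(P^0\text{ survives},\ j\in P^{\IZ^{d'}}_i\setminus P^0_i\big)\le Ce^{-ci}\quad\text{for }|j|\le ci.
\end{gather*}
The third bound and the time reversal of the second give
\begin{equation}\label{eq:op}
\IP(P^0\text{ survives},\ P^0_i\cap F=\emptyset)\le Ce^{-ci}+Ce^{-c\#F}\quad\text{for }F\subset\IZ^{d'}\cap B(0,ci).
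\end{equation}

\begin{proposition}\label{prop:block}
There is $\gamma_0=\gamma_0(d)>0$ with the following property. Suppose that $\mathrm{FS}(\varphi,\gamma)$ holds for some $\gamma\le\gamma_0$. Then \eqref{eq:die} holds, and there are $v_0\in\IR^{d'}$ and $\delta',D'>0$ such that, for all $X$ in Condition~\ref{cond}, all integers $t\ge1$ and all $F\subset\IZ^{d'}\cap tB(v_0,\delta')$,
\begin{equation}\label{eq:near}
\IP\big(X_t\ne\emptyset,\ \dist(\varphi(X_t),F)>D'\big)\le Ce^{-ct}+Ce^{-c\#F}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Steering.} Let $n,T,H,v,z$ be as in $\mathrm{FS}(\varphi,\gamma)$. Consider all rules, possibly randomised, for selecting an element $y$ of a non-empty $\Sigma$. The conditional means of $\varphi(y)$ form a convex set. By the condition on its support function, this set contains the open ball of radius $\gamma H$ around $z$. In particular $|z-Tv|\le H$. Put
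\[
v_0=z/T,\qquad m=\lceil\gamma^{-3}\rceil,\qquad D=m\gamma H/4 .
\]
The \emph{cell} $(j,i)\in\IZ^{d'}\times\mathbb N_0$ consists of the points $(y,imT)$ with $|\varphi(y)-imz-Dj|\le D/2$.

Given a seed in cell $(j,i)$ and $\|j'-j\|_1\le1$, we try to reach cell $(j',i+1)$ by $m$ successive selections from translates of $\Sigma$. In the frame moving with velocity $v_0$, the centre of the target is at distance at most $3D/2<m\gamma H$. So we can choose a rule for which the mean total displacement leads exactly to this centre. We abort if a set is empty, or if a partial sum deviates from its mean by more than $D/2$. By Kolmogorov's inequality, this has probability at most
\[
m\gamma^4+4mH^2/D^2\le66\gamma .
\]
The attempt uses only paths and marks at points $(x,s)$ with $|\varphi(x)-sv_0-Dj|\le3D/2+3H$. For small $\gamma$ this bound is at most $2D$.

\emph{Comparison.} Start from the seed $(0,0)$, and keep one seed in each cell that is reached. Call a cell good if it is not reached, or if all $2d'+1$ attempts from it succeed. Given the past, the cells of one level are good with probability at least $1-C\gamma$, and sets of cells at distance greater than $4$ are independent. Here $C$ depends only on $d$.

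By \cite{LSS}, a field with fixed dependence range and marginals close to $1$ dominates a product measure of density close to $1$. Apply this level by level, using auxiliary randomness. For small $\gamma_0$, the good cells then contain the open sites of an independent supercritical oriented percolation. Suppose that its origin is open and $j\in P^0_i$, with $i\ge1$. Then at every time $s\in[(i-1)mT,imT]$, the sure cluster contains a vertex $x$ with $|\varphi(x)-sv_0-Dj|\le3D$.

\emph{Restarting.} We make trials, the first at time $0$. At the starting time $s$ of a trial, stop if $X_s=\emptyset$, and otherwise pick $x\in X_s$. If $\cE_n(x,s)$ occurs, run the construction above from $(x,s+1)$. The trial ends in failure once we see that $\cE_n(x,s)$ did not occur, that the origin of the percolation is closed, or that $P^0$ has died out. The next trial then starts.

Given the past, the outcome and duration of a trial have a fixed law. Success has positive probability, and the duration of a failed trial has an exponential tail. Hence the time $\sigma$ at which we stop, or begin the successful trial, has an exponential tail, uniformly in $X$. If $X$ dies out, then $X_\sigma=\emptyset$. This proves \eqref{eq:die}.

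Now let $\delta'$ be small and $t$ large. On $\{X_t\neq\emptyset\}$, up to probability $Ce^{-ct}$, the successful trial starts from some $(x,\sigma)$ with $\sigma\le\delta't$ and $|x|\le M\delta't$. Put $i=\lceil(t-\sigma-1)/(mT)\rceil$. Round the points
\[
\big(y-\varphi(x)-(t-\sigma-1)v_0\big)/D,\qquad y\in F,
\]
to $\IZ^{d'}$. This gives a set $F'\subset B(0,ci)$ with $\#F'\ge c\#F$. If $P^0_i$ meets $F'$, then $\dist(\varphi(X_t),F)\le D':=(3+\sqrt d)D$. Apply \eqref{eq:op} conditionally at the start of each trial and sum over the trials, whose expected number is bounded. This proves \eqref{eq:near}.
\end{proof}

\subsection{Verifying the Assumptions}

\begin{proposition}
Condition~\ref{cond} holds.
\end{proposition}

\begin{proof}
Fix a unit vector $e$. Propositions~\ref{prop:fst} and~\ref{prop:block} give \eqref{eq:near} for $\varphi=\la\cdot,e\ra$ and $X=A^0$, with some interval of velocities $[v_e-\delta_e,v_e+\delta_e]$. Apply it at time $t-1$ to intervals of length $\sqrt t$ separated by gaps of length $\sqrt t$. With probability at least $\theta-o(1)$ as $t\to\infty$, the set $A^0_{t-1}$ contains $c\sqrt t$ vertices with $e$-coordinate above $(v_e+\delta_e/2)t$, and as many below $(v_e-\delta_e/2)t$. For \emph{any} fixed $n$, the event $\cE_n(x,t-1)$ then occurs at some vertex of each group with probability $1-o(1)$.

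Now let $\varphi$ be the identity and put $\Sigma_{n,t}=\Sigma(t,2Mt,0)$. By \eqref{eq:speed} and Lemma~\ref{lem:local}, with probability $1-o(1)$ this is the set of all seeds at time $t$. Let $t\,w_{n,t}(e)$ be its expected width in direction $e$. We have shown that
\[
w(e):=\inf_n\liminf_{t\to\infty}w_{n,t}(e)\ge\theta\delta_e>0.
\]
All $w_{n,t}$ are $4M$-Lipschitz, and so is $w$. Hence $w\ge2w_0$ on the unit sphere for some $w_0>0$. By equicontinuity, for every $n$ we have $\min_ew_{n,t}(e)\ge w_0$ for all large $t$.

Thus the convex set with support function $f\mapsto\IE[\max_{y\in\Sigma_{n,t}}\la y,f\ra\mid\Sigma_{n,t}\neq\emptyset]$ has width at least $w_0t$ in every direction. By John's ellipsoid theorem it contains a ball of radius $w_0t/(2d)$. Put $\gamma=\min\{\gamma_0,w_0/(4dM)\}$, which does not depend on $n$. By Lemma~\ref{lem:seed}, we can choose $n$ and then $t$ so large that also $\IP(\Sigma_{n,t}=\emptyset)\le\gamma^4$. Then $\mathrm{FS}(\mathrm{id},\gamma)$ holds, and Proposition~\ref{prop:block} gives \eqref{eq:die} and \eqref{eq:near} with $\varphi=\mathrm{id}$.

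Finally put $\delta=\delta'/4$ and let $F\subset V\cap tB(v_0,2\delta)$. For large $t$ we have $F\subset(t-1)B(v_0,\delta')$. Let $F'$ be the set of $y\in F$ for which $\cE_{\lceil D'\rceil}(y,t-1)$ occurs. It is independent of $X_{t-1}$. These events have positive probability and a finite range of dependence, so $\#F'\ge c\#F$ up to probability $Ce^{-c\#F}$. If $X_{t-1}$ comes within distance $D'$ of $F'$, then $X_t$ meets $F$. So \eqref{eq:hit} follows from \eqref{eq:near}.
\end{proof}

This completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:sym}.

\end{document}
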